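\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}^{1,2}(\Omega)}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}

\title[Short proofs for multipolar Hardy constants]
{Short proofs of Cazacu's theorems on multipolar Hardy constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Cazacu's two theorems on the best constant
$\mu^\star(\Omega)$ in
\[
\int_\Omega|\nabla u|^2\dx\ge\mu\int_\Omega Vu^2\dx,\qquad
V=\sum_{1\le i<j\le n}\frac{|a_i-a_j|^2}{|x-a_i|^2|x-a_j|^2}.
\]
For poles inside a bounded domain of $\R^N$, the constant exceeds $(N-2)^2/n^2$
exactly when $n\ge3$. For poles on the boundary of a ball, of the exterior of a
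ball or of a half-space, it equals $N^2/n^2$ and is attained exactly when $n\ge3$.

The inequality is read off from $n$ points on a sphere in $L^2$. A single scaling
estimate then gives optimality and attainability in the three geometries at once,
with no logarithmic cut-off. It also gives a minimizer in the exterior of a planar
disc, a case not covered by the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the potential
\[
V(x)=\sum_{1\le i<j\le n}\frac{|a_i-a_j|^2}{|x-a_i|^2|x-a_j|^2},\qquad n\ge2,
\]
whose distinct poles $a_1,\dots,a_n$ lie all inside a domain $\Omega\subset\R^N$,
$N\ge3$, or all on the boundary of a domain $\Omega\subset\R^N$, $N\ge2$. Let $\D$
be the Hilbert space obtained by completing $C_0^\infty(\Omega)$ in the norm
$\|\nabla u\|_{L^2}$. The largest $\mu$ for which the operator $-\Delta-\mu V$ is
nonnegative is the Hardy constant
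\[
\mu^\star(\Omega):=\inf_{u\in\D\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^2\dx}{\int_\Omega Vu^2\dx}.
\]

Bosi, Dolbeault and Esteban \cite{BDE} proved an inequality which implies
$\mu^\star(\R^N)\ge(N-2)^2/(4n^2)$. Cazacu and Zuazua \cite{CZ} then found the
exact value $\mu^\star(\R^N)=(N-2)^2/n^2$. Versions with unequal weights at the
poles and in $L^p$ can be found in \cite{DFP,HY,JST}.

Bounded domains and boundary poles were treated by Cazacu \cite{C}. His proofs,
which are sketched again in the survey \cite{Csurvey}, are the only ones we know
of the two theorems below. They use four families of logarithmic cut-off
functions and a separate discussion of each of three geometries. For interior
poles they also use a weighted Hardy inequality and a localization lemma. Our aim
is to show that all of these can be dispensed with.

\subsection*{Notation}
We write $\Gamma=\partial\Omega$ and $A=\{a_1,\dots,a_n\}$. The symbols
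$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ stand for the $L^2$ norm and scalar
product of vector fields. Put
\[
r_i:=|x-a_i|,\qquad p_i:=\nabla\log r_i=\frac{x-a_i}{r_i^2}.
\]
Expanding the square gives $|p_i-p_j|^2=|a_i-a_j|^2/(r_ir_j)^2$. We shall use
three properties of $V$:
\begin{equation}\label{V}
V=\sum_{i<j}|p_i-p_j|^2,\qquad
V=\frac{n-1}{r_i^2}+O(r_i^{-1})\ \text{ at }a_i,\qquad
V=O(|x|^{-4})\ \text{ at }\infty.
\end{equation}
We fix one smooth function $\chi:\R^N\to[0,1]$, equal to $1$ for $|x|\le1$ and
supported in $\{|x|<2\}$, and we set $\chi_{i,\eps}(x):=\chi((x-a_i)/\eps)$. The
parameter $\eps>0$ is small, and the positive constants $c,C,K$ depend neither on
$\eps$ nor on $u$.

\medskip
\noindent\textbf{Main results.} For interior poles we prove \cite[Theorem 1.1]{C}.

\begin{Th}\label{interior}
Let $\Omega\subset\R^N$, $N\ge3$, be a domain containing $A$. Then
\begin{equation}\label{bounds}
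\frac{(N-2)^2}{n^2}\le\mu^\star(\Omega)\le\frac{(N-2)^2}{4n-4}.
\end{equation}
In particular, $\mu^\star(\Omega)=(N-2)^2/4$ for $n=2$. If $n\ge3$ and $\Omega$ is
bounded, the first inequality is strict.
\end{Th}

For boundary poles we prove \cite[Theorem 1.3]{C} in a slightly stronger form.

\begin{Th}\label{boundary}
Let $\Omega\subset\R^N$, $N\ge2$, be a ball, the exterior of a ball or a
half-space, and let $A\subset\Gamma$. Then
\[
\mu^\star(\Omega)=\frac{N^2}{n^2}.
\]
This constant is attained in $\D$, which is $H_0^1(\Omega)$ for a ball, if and
only if $n\ge3$. The minimizer is then unique up to a constant factor.
\end{Th}

The statement in \cite{C} does not decide attainability in the exterior of a ball
when $N=2$, nor in the two unbounded domains when $n=2$.

The harmonic weights that we use, and the remainder identity \eqref{Q}, come from
\cite{CZ,C}; see also the supersolution construction of \cite{DFP}. Only our
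derivation of that identity differs. The main simplification comes afterwards.
The minimizing sequences of \cite{C} are built so that the remainder tends to zero,
and this is what requires logarithms. We only ask that the remainder stay
\emph{bounded}, which dilations of $\chi$ achieve. Let $\phi$ be the candidate
minimizer. If $\int V\phi^2=\infty$, a bounded remainder is negligible in the
quotient. If $\int V\phi^2<\infty$, it forces $\phi\in\D$. That bounded energy can
replace vanishing energy is a known principle of criticality theory; see for
instance \cite[Section 4]{KN}.

Section \ref{sphere} derives the remainder identity. Theorems \ref{interior} and
\ref{boundary} are proved in Sections \ref{int} and \ref{bdry}, which are
independent of each other. Section \ref{remarks} collects some remarks. The proofs
use only textbook facts about Sobolev spaces, and no Hardy inequality is assumed.

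\section{A geometric approach: $n$ points on a sphere}\label{sphere}

Each positive harmonic function gives a point on the sphere in $L^2$ with centre
$\nabla u$ and radius $\|\nabla u\|$. The multipolar Hardy inequality says that
points on a sphere cannot all be far from one another.

\begin{lemma}\label{points}
Let $h_1,\dots,h_k$ be positive harmonic functions in an open set $U$, and let
$\phi=(h_1\cdots h_k)^{1/k}$. For $u\in C_0^\infty(U)$ put
$z_i:=u\nabla\log h_i$. Then
\begin{gather}
2\langle\nabla u,z_i\rangle=\|z_i\|^2,\quad\text{that is,}\quad
\|\nabla u-z_i\|=\|\nabla u\|,\label{onsphere}\\
\|\nabla u\|^2=\frac1{k^2}\sum_{i<j}\|z_i-z_j\|^2+\|\phi\nabla(u/\phi)\|^2.
\label{centroid}
\end{gather}
\end{lemma}

\begin{proof}
Multiplying $-\Delta\log h_i=|\nabla\log h_i|^2$ by $u^2$ and integrating by parts
gives \eqref{onsphere}. The vectors $w_i=\nabla u-z_i$ therefore have norm
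$\|\nabla u\|$, and their mean is $\nabla u-u\nabla\log\phi=\phi\nabla(u/\phi)$.
So \eqref{centroid} is the elementary identity
$k\sum_i\|w_i\|^2=\sum_{i<j}\|w_i-w_j\|^2+\|\sum_iw_i\|^2$, divided by $k^2$.
\end{proof}

\begin{lemma}\label{remainder}
Assume that $A\subset\Gamma$, or that $A\subset\Omega$ and $N\ge3$. Let $m>0$ and
let $f$ be such that the $n$ functions $h_i=fr_i^{-m}$ are positive and harmonic in
$\Omega\setminus A$. Put $\phi=f\prod_ir_i^{-m/n}$. Then
$C_0^\infty(\Omega\setminus A)$ is dense in $\D$, the space $\D$ embeds
continuously in $L^2(\Omega;V\dx)$, and every $u\in\D$ satisfies
\begin{equation}\label{Q}
Q(u):=\int_\Omega|\nabla u|^2\dx-\frac{m^2}{n^2}\int_\Omega Vu^2\dx
=\int_\Omega\phi^2|\nabla(u/\phi)|^2\dx.
\end{equation}
In particular, $\mu^\star(\Omega)\ge m^2/n^2$.
\end{lemma}

\begin{proof}
Density needs a proof only if $A\subset\Omega$. It then follows from
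$\|\nabla(\chi_{i,\eps}u)\|^2=O(\eps^{N-2})$ for each fixed
$u\in C_0^\infty(\Omega)$.

For $u\in C_0^\infty(\Omega\setminus A)$ we have $z_i-z_j=-mu(p_i-p_j)$, so
\eqref{Q} follows from \eqref{centroid} and \eqref{V}. Now let $(u_l)$ be a
sequence of such functions which is Cauchy in $\D$. By \eqref{Q} applied to
differences, $\nabla u_l$, $\sqrt V\,u_l$ and $\phi\nabla(u_l/\phi)$ all converge
in $L^2$. As $V$ is positive and continuous off $A$, the sequence converges in
$H^1_{\rm loc}(\Omega\setminus A)$ to a function $u$. The three limits are thus
$\nabla u$, $\sqrt V\,u$ and $\phi\nabla(u/\phi)$. This gives the embedding and
\eqref{Q}.
\end{proof}

\section{Interior poles: proof of Theorem \ref{interior}}\label{int}

\noindent\textbf{Step I: the lower bound.}
Take $f=1$ and $m=N-2$ in Lemma \ref{remainder}. The functions $h_i=r_i^{2-N}$ are
harmonic off $A$, so $\mu^\star(\Omega)\ge m^2/n^2$.

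\medskip
\noindent\textbf{Step II: the upper bound.}
Fix $\rho>0$ such that the ball $\{r_1\le2\rho\}$ lies in $\Omega$ and contains no
pole other than $a_1$. Put $\eta_\eps=\chi_{1,\rho}-\chi_{1,\eps}$ and
$u_\eps=r_1^{-m/2}\eta_\eps$. As $\eps\to0$,
\[
J_\eps:=\int_\Omega\frac{u_\eps^2}{r_1^2}\dx
\ge\int_{2\eps<r_1<\rho}r_1^{-N}\dx\longrightarrow\infty.
\]
Identity \eqref{centroid} for the two harmonic functions $r_1^{-m}$ and $1$ reads
\[
\|\nabla u_\eps\|^2=\frac{m^2}4J_\eps+\int_\Omega r_1^{2-N}|\nabla\eta_\eps|^2\dx,
\]
and by scaling the last integral does not depend on $\eps<\rho/2$. Since
$r_1^{-1}u_\eps^2\le r_1^{1-N}$, \eqref{V} gives
$\int_\Omega Vu_\eps^2\dx=(n-1)J_\eps+O(1)$. The quotient of $u_\eps$ therefore
tends to $m^2/(4n-4)$, which proves \eqref{bounds}.

\medskip
\noindent\textbf{Step III: strictness for bounded $\Omega$ and $n\ge3$.}
Since $n^2>4n-4$, we may fix $\mu$ with $m^2/n^2<\mu<m^2/(4n-4)$. Let
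$u\in C_0^\infty(\Omega\setminus A)$ and $z_i=-mup_i$. By \eqref{onsphere},
\begin{equation}\label{W}
0\le\Big\|\nabla u-\frac12\sum_iz_i\Big\|^2=\|\nabla u\|^2-\int_\Omega Wu^2\dx,
\qquad W:=\frac{m^2}4\Big(2\sum_i|p_i|^2-\Big|\sum_ip_i\Big|^2\Big).
\end{equation}
As $x\to a_i$ we have $r_i^2(\mu V-W)\to(n-1)\mu-m^2/4<0$. Hence
$(\mu V-W)\phi^2$, where $\phi=\prod_ir_i^{-m/n}$, is negative near the poles. It
is bounded on the rest of $\Omega$, so $\mu V-W\le K\phi^{-2}$ in
$\Omega\setminus A$.

Because $\Omega$ is bounded, $\inf_\Omega\phi>0$ and Poincar\'e's inequality
applies to $u/\phi$. With \eqref{W} and \eqref{Q} we get
\[
\mu\int_\Omega Vu^2\dx-\|\nabla u\|^2\le K\int_\Omega(u/\phi)^2\dx
\le C\int_\Omega\phi^2|\nabla(u/\phi)|^2\dx=C\,Q(u).
\]
The left-hand side equals $(\mu-m^2/n^2)\int_\Omega Vu^2\dx-Q(u)$. By density,
\[
\mu^\star(\Omega)\ge\frac{m^2}{n^2}+\frac{\mu-m^2/n^2}{1+C}>\frac{m^2}{n^2}.
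\]
This proves Theorem \ref{interior}.\qed

\section{Boundary poles: proof of Theorem \ref{boundary}}\label{bdry}

\noindent\textbf{Step I: the lower bound.}
Write $\Omega=\{f>0\}$, where $f(x)=\pm(R^2-|x-x_0|^2)$ or $f$ is affine and
nonconstant. Since $f(a_i)=0$, in the variable $y=x-a_i$ we have
\begin{equation}\label{f}
f=\alpha|y|^2+b_i\cdot y,\qquad\alpha\in\{-1,0,1\},\quad b_i=\nabla f(a_i)\ne0.
\end{equation}
Hence $fr_i^{-N}=\alpha|y|^{2-N}+b_i\cdot y/|y|^N$. Both terms are harmonic for
$y\neq0$, the second being a derivative of the fundamental solution. So Lemma
\ref{remainder} applies with
\[
m=N,\qquad\phi=f\prod_{i=1}^nr_i^{-N/n}.
\]
It gives $\mu^\star(\Omega)\ge N^2/n^2$. As $\Omega$ is connected, \eqref{Q} also
shows that, for $u\in\D$,
\begin{equation}\label{equality}
Q(u)=0\iff u\text{ is a constant multiple of }\phi.
\end{equation}

\medskip
\noindent\textbf{Step II: cut-offs with bounded remainder.}
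Put
\[
\theta_\eps(x):=\chi(\eps x)-\sum_{i=1}^n\chi_{i,\eps}(x),\qquad
u_\eps:=\theta_\eps\phi.
\]
For small $\eps$ we have $0\le\theta_\eps\le1$ and
$\theta_\eps\in C_0^\infty(\R^N\setminus A)$, and $\theta_\eps\to1$ pointwise in
$\Omega$. The function $u_\eps$ is smooth and compactly supported in $\R^N$ and
vanishes on $\Gamma$. Its restriction to $\Omega$ thus lies in
$H_0^1(\Omega)\subset\D$. By \eqref{f},
\begin{equation}\label{phi}
\phi=O(r_i^{1-N/n})\ \text{ at }a_i,\qquad\phi=O(|x|^{2-N})\ \text{ at }\infty.
\end{equation}
The gradient of $\theta_\eps$ is $O(1/\eps)$ on the shells $\eps\le r_i\le2\eps$,
is $O(\eps)$ on the shell $1/\eps\le|x|\le2/\eps$, and vanishes elsewhere. Since
$n\ge2$ and $N\ge2$, we obtain
\begin{equation}\label{key}
Q(u_\eps)=\int_\Omega\phi^2|\nabla\theta_\eps|^2\dx
\le C\big(\eps^{N(1-2/n)}+\eps^{N-2}\big)=O(1).
\end{equation}

\medskip
\noindent\textbf{Step III: optimality and non-attainability for $n=2$.}
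By \eqref{f}, $f\ge cr_1$ near $a_1$ in the cone
$\{b_1\cdot y>\frac12|b_1||y|\}$. There $V\phi^2\ge cr_1^{-N}$, so
$\int_\Omega V\phi^2\dx=\infty$. By Fatou's lemma
$\int_\Omega Vu_\eps^2\dx\to\infty$, and \eqref{key} yields
\[
\frac{\int_\Omega|\nabla u_\eps|^2\dx}{\int_\Omega Vu_\eps^2\dx}
=\frac{N^2}4+\frac{Q(u_\eps)}{\int_\Omega Vu_\eps^2\dx}
\longrightarrow\frac{N^2}4.
\]
Thus $\mu^\star(\Omega)=N^2/4$. Since $\phi\notin L^2(\Omega;V\dx)$, we have
$\phi\notin\D$, and by \eqref{equality} there is no minimizer.

\medskip
\noindent\textbf{Step IV: optimality and attainability for $n\ge3$.}
By \eqref{V} and \eqref{phi}, $V\phi^2$ is $O(r_i^{-2N/n})$ at $a_i$ and
$O(|x|^{-2N})$ at infinity, so it is integrable. By dominated convergence
$u_\eps\to\phi$ in $L^2(\Omega;V\dx)$. Moreover, by \eqref{key},
\[
\|\nabla u_\eps\|^2\le Q(u_\eps)+\frac{N^2}{n^2}\int_\Omega V\phi^2\dx=O(1).
\]
Along a sequence $\eps\to0$, $u_\eps$ therefore converges weakly in $\D$. By the
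embedding of Lemma \ref{remainder} the limit is $\phi$, so $\phi\in\D$. Now
\eqref{equality} shows that $\mu^\star(\Omega)=N^2/n^2$ and that the minimizers are
exactly the nonzero multiples of $\phi$. This proves Theorem \ref{boundary}.\qed

\section{Further remarks and a question}\label{remarks}

$\bullet$ The two ingredients of Step III in Section \ref{int} are known
separately. Inequality \eqref{W} is an expansion of the square in the manner of
\cite{BDE}; it is the computation in \cite[Section 2]{HY} with all coefficients
equal to $(N-2)/2$. Bounding the remainder from below by a Poincar\'e inequality is
an idea of Brezis and V\'azquez \cite{BV}.

$\bullet$ The other two theorems of \cite{C} deal with the weak Hardy inequality,
in which a term $C\int_\Omega u^2\dx$ may be added to the energy. They are not our
subject, but the value $(N-2)^2/(4n-4)$ of the weak constant for interior poles
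already follows from Section \ref{int}. For smaller $\mu$ the function $\mu V-W$ is
bounded above, so \eqref{W} gives the weak inequality. For larger $\mu$ the
functions of Step II violate it, because they stay bounded in $L^2(\Omega)$.

$\bullet$ Steps II--IV of Section \ref{bdry} also work for $\Omega=\R^N$, $N\ge3$,
with $f=1$ and $m=N-2$. The bound \eqref{key} becomes
$C(\eps^{m(1-2/n)}+\eps^m)$, and $V\phi^2$ is comparable to $r_i^{-2-2m/n}$ at
$a_i$. Hence $\mu^\star(\R^N)=(N-2)^2/n^2$ is attained if and only if $n\ge3$. This
is a special case of \cite[Theorem 1.1]{JST}. The non-attainability in $\R^N$
mentioned in the introduction of \cite{C} thus holds only for $n=2$.

$\bullet$ The argument does not give the exact size of the gap in Theorem
\ref{interior}. Determining it is a question raised in \cite[Section 5]{C}.

\end{document}
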